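\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\dist}{dist}

\title[Rational Painlev\'e-IV asymptotics from the differential equation]{Large-degree asymptotics of generalized Hermite Painlev\'e-IV functions directly from the differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Hermite polynomials $H_{m,n}$ give rise to three families of rational solutions of the Painlev\'e-IV equation. Buckingham found the behavior of these solutions as $m,n\to\infty$ with $m/n$ fixed, everywhere outside a certain curvilinear rectangle, by steepest-descent analysis of a Riemann-Hilbert problem. We give a short proof of his theorems that works with the differential equation alone. The limits form an equilibrium of a quadratic first-order system, and the rectangle is bounded by a level set of a harmonic function along whose level lines the linearized system is purely oscillatory. Each exterior point is joined to infinity by such a level line, and Gronwall's inequality carries the trivial behavior of a rational function at infinity back along it. The estimate is uniform away from the rectangle and also yields the first correction term.
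\end{abstract}
\maketitle

\section{Introduction}

The Painlev\'e-IV equation
\begin{equation}\label{p4}
w''=\frac{(w')^2}{2w}+\frac32w^3+4yw^2+2(y^2-\alpha)w+\frac{\beta}{w},\qquad w=w(y),
\end{equation}
has rational solutions for special values of $\alpha$ and $\beta$. They occur, among other places, in the theory of the nonlinear Schr\"odinger equation \cite{Clarkson06} and of Gaussian random matrices with a repeated eigenvalue \cite{ChenF}. Clarkson \cite{Clarkson03} observed numerically that the zeros and poles of the solutions built from generalized Hermite polynomials form nearly rectangular arrays. Buckingham \cite{Buckingham} found an equation for the limiting boundary of these arrays and computed the asymptotics of the solutions outside it. Our purpose is to prove his asymptotic formulas by elementary means.

Two proofs are known to us. The original one adapts a method of Bertola and Bothner \cite{BertolaB}. It passes through a Hankel determinant identity to a Riemann-Hilbert problem for orthogonal polynomials, and then applies the Deift-Zhou method \cite{DeiftZ}, with a $g$-function, lenses, Airy parametrices, and small-norm theory. The second, due to Buckingham and Miller \cite{BuckinghamM}, applies the same method to a Riemann-Hilbert problem obtained from a Lax pair. That work also treats the interior of the arrays and the generalized Okamoto solutions. The zeros in the interior were located by Masoero and Roffelsen \cite{MasoeroR} through complex WKB analysis of an anharmonic oscillator. All of these arguments study an auxiliary linear problem in a second complex variable. For the exterior asymptotics, no such problem is needed.

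The generalized Hermite polynomials $H_{m,n}(y)$, $m,n\geq0$, are generated from $H_{0,0}=H_{1,0}=H_{0,1}=1$ and $H_{1,1}=2y$ by
\begin{equation*}
\begin{split}
2mH_{m+1,n}H_{m-1,n}&=H_{m,n}H_{m,n}''-(H_{m,n}')^2+2mH_{m,n}^2,\\
2nH_{m,n+1}H_{m,n-1}&=-H_{m,n}H_{m,n}''+(H_{m,n}')^2+2nH_{m,n}^2.
\end{split}
\end{equation*}
For $m,n\geq1$ the three families of rational functions are
\begin{equation}\label{w-def}
w^{(I)}_{m,n}:=\frac{\dd}{\dd y}\log\frac{H_{m+1,n}}{H_{m,n}},\qquad
w^{(II)}_{m,n}:=-\frac{\dd}{\dd y}\log\frac{H_{m,n+1}}{H_{m,n}},\qquad
w^{(III)}_{m,n}:=-2y-w^{(I)}_{m,n}-w^{(II)}_{m,n}.
\end{equation}
We use two classical facts about them \cite{KajiwaraO,Murata,NoumiY}, which are also background facts in \cite{Buckingham}.
\begin{itemize}
\item[(A)] The function $w^{(I)}_{m,n}$ solves \eqref{p4} with $(\alpha,\beta)=(2m+n+1,-2n^2)$, and $w^{(II)}_{m,n}$ solves \eqref{p4} with $(\alpha,\beta)=(-m-2n-1,-2m^2)$.
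\item[(B)] For given $(\alpha,\beta)$, equation \eqref{p4} has at most one rational solution.
\end{itemize}

\subsection{Outline and results}
We first recall from \cite[\S1.1]{Buckingham} the objects that enter the statement. Fix $r\geq1$, and let $x_c$ be the root in the open first quadrant of
\begin{equation*}
r^4x^8-24r^2(r^2+r+1)x^4+32r(2r^3+3r^2-3r-2)x^2-48(r^2+r+1)^2=0.
\end{equation*}
Let $Q=Q(x;r)$ be the branch of the algebraic function
\begin{equation}\label{quartic}
3(1+r)^2Q^4+8(1+r)r^{1/2}xQ^3+4(r-1+rx^2)Q^2-4=0
\end{equation}
that is cut along the segments $[-x_c,x_c]$ and $[-\overline{x_c},\overline{x_c}]$ and satisfies\footnote{The normalization is printed in \cite{Buckingham} with leading term $-x$, which is compatible with \eqref{quartic} only for $r=1$. The branch \eqref{Q-inf} is the only one for which the limits in \eqref{main-I} and \eqref{main-II} both decay at infinity, as $w^{(I)}_{m,n}$ and $w^{(II)}_{m,n}$ do.}
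\begin{equation}\label{Q-inf}
Q=-\frac{2r^{1/2}}{1+r}\,x+\OO(x^{-1}),\qquad x\to\infty.
\end{equation}
Put
\begin{equation}\label{S-Rc}
S:=(1+r)Q^3+2r^{1/2}xQ^2,\qquad R_c:=-\frac{\big((1+r)^2Q^4+2(1+r)QS+4\big)^{1/2}}{(1+r)Q}.
\end{equation}
By Lemma \ref{lem-phase} below, the choice of square root has no effect on the following definition.

\begin{definition}[Buckingham]\label{def-region}
The \emph{elliptic region} $E_r$ is the bounded domain, with corners $\pm x_c$ and $\pm\overline{x_c}$, enclosed by the curve
\begin{equation}\label{curve}
\begin{split}
\Re\bigg\{&\frac{(1+r)r^{1/2}x}{2}R_c-(1+r)\log\Big(2R_c-\frac{4}{(1+r)Q}-S\Big)\\
&+(r-1)\log\big((1+r)Q^3+(1+r)Q^2R_c+S\big)+\log(S^2-4Q^2)\bigg\}=0.
\end{split}
\end{equation}
The \emph{genus-zero region} is $\mathbb{C}\setminus\overline{E_r}$.
\end{definition}

As in \cite{Buckingham}, this definition is part of the statement to be proved, and we use only what it expresses. Namely, $\overline{E_r}$ is a compact connected set containing the cuts (and hence $0$), its complement is a domain in which $Q$ is analytic, and the left side of \eqref{curve} tends to zero at the boundary of that domain. A detailed study of this quadrilateral is in \cite[\S\S2--3]{MasoeroR}. Equation \eqref{curve} also holds on four unbounded arcs leaving the corners. These arcs belong to the genus-zero region, and our proof covers them.

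The following result contains Theorems 1, 2, and 3 of \cite{Buckingham}.

\begin{theorem}\label{thm-main}
Fix a rational number $r\geq1$ and $\delta>0$. As $m,n\to\infty$ through integers with $m=rn$,
\begin{align}
\frac{1}{n^{1/2}}w^{(I)}_{m,n}(m^{1/2}x)&=-\frac1Q-\frac{S}{2Q^2}+\OO\Big(\frac1n\Big),\label{main-I}\\
\frac{1}{n^{1/2}}w^{(II)}_{m,n}(m^{1/2}x)&=\frac1Q-\frac{S}{2Q^2}+\OO\Big(\frac1n\Big),\label{main-II}\\
\frac{1}{n^{1/2}}w^{(III)}_{m,n}(m^{1/2}x)&=-2r^{1/2}x+\frac{S}{Q^2}+\OO\Big(\frac1n\Big),\label{main-III}
\end{align}
uniformly for $\dist(x,E_r)\geq\delta$. In particular, these formulas hold at every point of the genus-zero region.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item In \S\ref{sec-system} we write a first-order system for $(w^{(I)}_{m,n},w^{(II)}_{m,n})$. After scaling, its derivative terms carry a factor $1/n$, and the claimed limit is an equilibrium with eigenvalues $\pm2\mu\neq0$.
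\item In \S\ref{sec-boundary} we identify the left side of \eqref{curve} with the real part of an antiderivative of $2\mu$. We deduce that all its level lines in the genus-zero region reach infinity.
\item In \S\ref{sec-asymptotics} we estimate the error along these lines, starting from infinity. The only large term in the error equation is skew-Hermitian there, so it drops out of the estimate.
\end{enumerate}

\subsection{A comment on the sources of the method}
The system in Lemma \ref{lem-system} is the symmetric form of Painlev\'e-IV used by Noumi and Yamada \cite{NoumiY}. Formal expansions about an equilibrium, and the curves defined by integrating its eigenvalues, are basic to the WKB theory of Painlev\'e equations of Kawai and Takei \cite{KawaiT}; see \cite{KamimotoK} for the summability of such expansions. That the exterior limits are equilibria, and that the boundary consists of trajectories of a quadratic differential, appears in \cite{BuckinghamM}. Error bounds along paths on which the real part of a phase is monotone or constant are standard for linear equations \cite[Chapter 6]{Olver}, and singling out a Painlev\'e function by its behavior at infinity goes back to Boutroux \cite{Boutroux}. What we add is the observation that, for the rational solutions, these ideas alone reach the whole genus-zero region.

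\subsection{Notation}
We work with the variable $t:=r^{1/2}x$, so that $y=m^{1/2}x=n^{1/2}t$. In the $t$-plane we set
\[
K:=r^{1/2}\,\overline{E_r},\qquad \Omega:=\mathbb{C}\setminus K,\qquad \widehat\Omega:=\Omega\cup\{\infty\},\qquad \Omega_\delta:=\{t:\dist(t,K)\geq\delta\}.
\]
Since $K$ is connected, $\widehat\Omega$ is simply connected. Since $0\in K$, we have $|t|\geq\dist(t,K)$, and any function that is analytic in $\Omega$ and is $\OO(t^{-k})$ at infinity is bounded by a constant times $|t|^{-k}$ on each $\Omega_\delta$. Bold letters denote column vectors and $2\times2$ matrices, $|\cdot|$ is the Euclidean norm, $\mathbb{I}$ is the identity, and $\sigma_3:=\operatorname{diag}(1,-1)$.

\section{The associated first-order system}\label{sec-system}

The following lemma is known \cite{NoumiY}. We derive it from (A) and (B) in order to fix the normalization.

\begin{lemma}\label{lem-system}
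For $m,n\geq1$ the functions $u=w^{(I)}_{m,n}$ and $v=w^{(II)}_{m,n}$ satisfy
\begin{equation}\label{system}
\frac{\dd u}{\dd y}=2n-u(u+2v+2y),\qquad \frac{\dd v}{\dd y}=2m+v(v+2u+2y).
\end{equation}
\end{lemma}

\begin{proof}
Take $u=w^{(I)}_{m,n}$, let $v$ be the rational function defined by the first equation, and put $\lambda:=u+v+y$. The two equations in \eqref{system} can be written as
\[
u'=2n-\lambda^2+(v+y)^2,\qquad v'=2m+\lambda^2-(u+y)^2.
\]
The first gives $2u\lambda+u'=2n+u^2$ and $u''=-2u'\lambda-2u(v'+1)$. Hence the second is equivalent to
\[
u''=\frac{(u')^2-(2n+u^2)^2}{2u}+2u(u+y)^2-(4m+2)u,
\]
which holds by (A). The second equation now shows that $v\not\equiv0$, that $2v\lambda-v'=v^2-2m$, and that
\[
v''=2v'\lambda+2v(u'+1)=\frac{(v')^2-(v^2-2m)^2}{2v}+2v(v+y)^2+(4n+2)v.
\]
This is \eqref{p4} with $(\alpha,\beta)=(-m-2n-1,-2m^2)$. Thus $v=w^{(II)}_{m,n}$ by (A) and (B).
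\end{proof}

From now on primes denote $t$-derivatives. By Lemma \ref{lem-system}, the rational vector function
\[
\bz(t):=\frac1{n^{1/2}}\begin{bmatrix}w^{(I)}_{m,n}(n^{1/2}t)\\ w^{(II)}_{m,n}(n^{1/2}t)\end{bmatrix}
\]
satisfies
\begin{equation}\label{scaled}
\frac1n\bz'=\bff(\bz,t),\qquad \bff(\boldsymbol\xi,t):=\begin{bmatrix}2-\xi_1(\xi_1+2\xi_2+2t)\\ 2r+\xi_2(\xi_2+2\xi_1+2t)\end{bmatrix}.
\end{equation}
The entries of $\bz$ are constant multiples of logarithmic derivatives of rational functions, so $\bz=\OO(t^{-1})$ and $\bz'=\OO(t^{-2})$ at infinity. Inserting this in \eqref{scaled} gives
\begin{equation}\label{z-inf}
\bz=\frac1t\begin{bmatrix}1\\-r\end{bmatrix}+\OO(t^{-3}),\qquad t\to\infty\text{ with $n$ fixed}.
\end{equation}
We will need no further information about the rational solutions. In particular, no uniformity in $n$ is required in \eqref{z-inf}.

By \eqref{quartic}, $Q$ never vanishes, so the three limits in Theorem \ref{thm-main} are analytic in $\Omega$. Call them
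\begin{equation}\label{U-def}
U_1:=-\frac1Q-\frac{S}{2Q^2},\qquad U_2:=\frac1Q-\frac{S}{2Q^2},\qquad U_3:=-2t+\frac{S}{Q^2}=(1+r)Q.
\end{equation}
They satisfy
\begin{equation}\label{U-relations}
U_1+U_2+U_3=-2t,\qquad U_1(U_2-U_3)=2,\qquad U_2(U_3-U_1)=2r.
\end{equation}
Indeed, the first relation is immediate, the second is \eqref{quartic} divided by $4Q^2$, and the sum of the last two is the evident identity $U_3(U_2-U_1)=2(1+r)$. It follows that no $U_j$ vanishes and that
\[
\bz_0:=\begin{bmatrix}U_1\\U_2\end{bmatrix}\qquad\text{satisfies}\qquad \bff(\bz_0,t)=0.
\]
By \eqref{Q-inf}, both $U_1+U_2=-2t-U_3$ and $U_2-U_1=2/Q$ are $\OO(t^{-1})$. The equation $\bff(\bz_0,t)=0$ then shows that $\bz_0$ also has the expansion \eqref{z-inf}.

Next set
\[
p_j:=U_j+t,\qquad \mu^2:=\tfrac14(U_1^2+U_2^2+U_3^2)-\tfrac12(U_1U_2+U_1U_3+U_2U_3).
\]
Since $2p_1=U_1-U_2-U_3$, and similarly for $p_2$ and $p_3$, we have
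\begin{equation}\label{p-relations}
p_1+p_2+p_3=t,\qquad p_1^2-\mu^2=U_2U_3,\qquad p_2^2-\mu^2=U_1U_3,\qquad p_3^2-\mu^2=U_1U_2.
\end{equation}
The Jacobian matrix of $\bff(\cdot,t)$ at $\bz_0$ is
\[
\bA:=2\begin{bmatrix}p_3&-U_1\\U_2&-p_3\end{bmatrix},\qquad\text{and}\qquad \bA^2=4\mu^2\,\mathbb{I}.
\]

\begin{lemma}\label{lem-diag}
The function $\mu^2$ has an analytic, nowhere vanishing square root $\mu$ in $\Omega$ with $\mu/t\to1$ as $t\to\infty$. There is an invertible matrix $\bT$, analytic in $\Omega$, such that $\bT=\mathbb{I}+\OO(t^{-2})$ at infinity and $\bT^{-1}\bA\bT=-2\mu\sigma_3$.
\end{lemma}

\begin{proof}
Differentiating $\bff(\bz_0,t)=0$, and then multiplying by $\bA/4$, gives
\begin{equation}\label{z0-prime}
\bA\bz_0'=2\begin{bmatrix}U_1\\-U_2\end{bmatrix},\qquad \mu^2\bz_0'=-\begin{bmatrix}U_1p_1\\U_2p_2\end{bmatrix}.
\end{equation}
At a zero of $\mu^2$ we would have $p_1=p_2=0$, which is impossible because $p_2-p_1=2/Q$. So $\mu^2/t^2$ is analytic and nonzero on the simply connected domain $\widehat\Omega$, with value $1$ at infinity. This gives $\mu$. By \eqref{p-relations}, none of the functions $p_j\pm\mu$ vanishes, and the columns of
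\[
\bT:=\mathbb{I}+\frac1{p_3-\mu}\begin{bmatrix}0&U_1\\U_2&0\end{bmatrix}
\]
are eigenvectors of $\bA$ with eigenvalues $-2\mu$ and $2\mu$. Finally, $\det\bT=2\mu/(\mu-p_3)\neq0$, and $p_3-\mu\sim-2t$ at infinity.
\end{proof}

\section{The boundary curve as a level set}\label{sec-boundary}

\subsection{Construction of the phase function}
Locally in $\Omega$, define
\begin{equation}\label{Phi-def}
L_j:=\log\frac{p_j-\mu}{p_j+\mu},\qquad \Phi:=t\mu+rL_1-L_2,\qquad h:=\Re\Phi.
\end{equation}
The function $h$ is single-valued and harmonic in $\Omega$.

\begin{lemma}\label{lem-phase}
We have $\Phi'=2\mu$. The left side of \eqref{curve} equals $\pm h$, with the sign depending on the square root in \eqref{S-Rc}. In particular, $h$ has no critical points in $\Omega$, and $h\to0$ at $\partial\Omega$.
\end{lemma}

\begin{proof}
Since $p_1+p_2=-U_3$, the relations \eqref{p-relations} give $p_1p_2+\mu^2=\frac12U_3(U_3-U_1-U_2)=U_3p_3$. Hence
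\begin{equation}\label{product}
(p_1\pm\mu)(p_2\pm\mu)=U_3(p_3\mp\mu),
\end{equation}
so $L_1+L_2+L_3$ is locally constant. Sum the identities $(p_j^2-\mu^2)L_j'=2(\mu p_j'-p_j\mu')$ over $j$, and substitute $L_3'=-L_1'-L_2'$. By \eqref{p-relations} and \eqref{U-relations}, the result is
\[
2(\mu-t\mu')=U_2(U_3-U_1)L_1'-U_1(U_2-U_3)L_2'=2(rL_1'-L_2').
\]
Thus $\Phi'=2\mu$.

For the second claim we use $S=-Q^2(U_1+U_2)$, $U_2-U_1=2/Q$, and $U_3=(1+r)Q$. These show that the radicand in \eqref{S-Rc} is $4Q^2\mu^2$, so $R_c=\pm2\mu/(1+r)$. Replacing $\mu$ by $-\mu$ preserves \eqref{p-relations} and \eqref{product} and changes the sign of $h$. We may therefore assume $R_c=2\mu/(1+r)$. The first term in \eqref{curve} is then $t\mu$. With $\kappa:=2Q/(1+r)=2Q^2/U_3$, the arguments of the three logarithms factor as
\begin{align*}
2R_c-\frac4{(1+r)Q}-S&=\frac\kappa2\Big[U_3(U_1+U_2)-(p_2-p_1)^2+2\mu(p_2-p_1)\Big]=\kappa(p_1+\mu)(p_2-\mu),\\
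(1+r)Q^3+(1+r)Q^2R_c+S&=2Q^2(p_3+\mu)=\kappa(p_1-\mu)(p_2-\mu),\\
S^2-4Q^2&=4Q^4U_1U_2=\kappa^2(p_1^2-\mu^2)(p_2^2-\mu^2).
\end{align*}
Take the logarithms of the moduli and add them with the weights $-(1+r)$, $r-1$, and $1$. The terms in $\kappa$ cancel, and what remains is $\Re(rL_1-L_2)$.
\end{proof}

\subsection{Level lines in the genus-zero region}
By Lemma \ref{lem-phase}, the connected components of the level sets of $h$ in $\Omega$ are smooth curves, and they are the trajectories of
\begin{equation}\label{flow}
\frac{\dd t}{\dd s}=\pm\frac{i}{\mu(t)},\qquad s\in\mathbb{R}.
\end{equation}
We call them \emph{level lines}. The next lemma is the only place where the equation of the boundary is used.

\begin{lemma}\label{lem-path}
For every $\delta>0$ there is a $c>0$ with the following property. Each $t_0\in\Omega_\delta$ is the initial point of a continuous path $t(s)$, $0\leq s<\infty$, that solves \eqref{flow} with at most one change of sign and satisfies
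\begin{equation}\label{escape}
\dist(t(s),K)\geq c(1+s)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that every level line $\gamma$ is unbounded. Suppose $\gamma$ is a Jordan curve, and orient it counterclockwise. Its tangent is a real multiple of $i/\mu$ and makes one full turn, so $\mu$ has winding number $-1$ along $\gamma$. However, $\mu/t$ has a logarithm in $\widehat\Omega$. So $\mu$ has the same winding number as $t$, which is $0$ or $1$, a contradiction.

Suppose instead that $\gamma$ is a bounded open arc. It is relatively closed in $\Omega$, so both its ends approach $\partial\Omega$, and therefore $h=0$ on $\gamma$. The arc divides the simply connected domain $\widehat\Omega$ into two parts. The part not containing $\infty$ is bounded, and $h$ tends to zero at its boundary. By the maximum principle $h$ vanishes identically there, contradicting $\mu\neq0$.

Now choose $\rho$ so that $K\subset\{|t|\leq\rho/2\}$ and $|t/\mu-1|\leq\frac12$ for $|t|\geq\rho$. If $|t_0|\geq2\rho$, take the sign in \eqref{flow} for which $\pm\Im(t_0^2)\geq0$. As long as $|t(s)|\geq\rho$, we have $|\frac{\dd}{\dd s}t^2\mp2i|\leq1$, and hence
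\[
|t(s)|^2\geq|t_0^2\pm2is|-s\geq\big(|t_0|^4+4s^2\big)^{1/2}-s\geq\tfrac35\big(|t_0|^2+s\big).
\]
Thus the solution never reaches $|t|=\rho$ and exists for all $s\geq0$. It satisfies \eqref{escape} because $\dist(t,K)\geq|t|/2$ for $|t|\geq\rho$.

The remaining points $t_0\in\Omega_\delta$ lie in the compact set $\Omega_\delta\cap\{|t|\leq2\rho\}$. Since level lines are unbounded, each point of this set is carried into $\{|t|>2\rho\}$ in finite time by \eqref{flow} with one of the two signs. The same sign and the same time work for all nearby points. By compactness, these initial arcs can be chosen with bounded duration and inside a fixed compact subset of $\Omega$. We continue each of them as in the previous paragraph.
\end{proof}

\section{Asymptotics of the rational functions}\label{sec-asymptotics}

\subsection{The model solution and the error equation}
Since $\bff$ is quadratic,
\[
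\bff(\bz_0+\boldsymbol\xi,t)=\bA\boldsymbol\xi+\bb(\boldsymbol\xi,\boldsymbol\xi),
\]
where $\bb$ is a symmetric bilinear map with constant coefficients. The next two terms of the formal solution of \eqref{scaled} in powers of $1/n$ are
\[
\bz_1:=\bA^{-1}\bz_0',\qquad \bz_2:=\bA^{-1}\big(\bz_1'-\bb(\bz_1,\bz_1)\big).
\]
They are analytic in $\Omega$ and independent of $n$. At infinity $\bA^{-1}=\bA/(4\mu^2)=\OO(t^{-1})$, so $\bz_1=\OO(t^{-3})$ and $\bz_2=\OO(t^{-5})$. Define the error $\be$ by
\begin{equation}\label{e-def}
\bz=\bz_0+\frac{\bz_1}{n}+\frac{\bq}{n^2},\qquad \bq=\bz_2+\bT\be.
\end{equation}
Then $\be$ is meromorphic in $\Omega$. Because $\bz$ and $\bz_0$ share the expansion \eqref{z-inf},
\begin{equation}\label{e-inf}
\be=\OO(t^{-3}),\qquad t\to\infty\text{ with $n$ fixed}.
\end{equation}
Substituting \eqref{e-def} into \eqref{scaled} gives $\bq'=n\bA\bT\be+2\bb(\bz_1,\bq)+n^{-1}\bb(\bq,\bq)$. By Lemma \ref{lem-diag}, this is
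\begin{equation}\label{e-eq}
\be'=-2n\mu\sigma_3\be+\bg,\qquad \bg:=\bT^{-1}\Big(2\bb(\bz_1,\bq)+\frac1n\bb(\bq,\bq)-\bz_2'-\bT'\be\Big).
\end{equation}
On any set $\Omega_c$ the matrices $\bT^{\pm1}$ are bounded, and $\bz_1$, $\bz_2$, $\bz_2'$, and $\bT'$ are all $\OO(|t|^{-3})$. Therefore
\begin{equation}\label{g-bound}
|\bg|\leq C_0\Big(\frac{1+|\be|}{|t|^3}+\frac{|\be|^2}{n}\Big),\qquad \frac1{|\mu|}\leq\frac{C_0}{|t|}\qquad\text{on }\Omega_c,
\end{equation}
where $C_0$ depends only on $r$ and $c$.

\begin{lemma}\label{lem-error}
For every $\delta>0$ there is an $M$, depending only on $r$ and $\delta$, such that for $n>M^2$ the function $\be$ has no poles in $\Omega_\delta$ and satisfies $|\be|\leq M$ there.
\end{lemma}

\begin{proof}
Let $t_0\in\Omega_\delta$, take the path $t(s)$ from Lemma \ref{lem-path}, and put $N(s):=|\be(t(s))|$. Along this path \eqref{e-eq} becomes
\[
\frac{\dd\be}{\dd s}=\mp2in\sigma_3\be\pm\frac{i}{\mu}\bg.
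\]
The matrix $2in\sigma_3$ is skew-Hermitian, so it contributes nothing to the derivative of $|\be|^2$. Away from poles, $N$ is locally Lipschitz, and \eqref{escape} and \eqref{g-bound} give, almost everywhere,
\begin{equation}\label{energy}
\Big|\frac{\dd N}{\dd s}\Big|\leq\frac{|\bg|}{|\mu|}\leq C\Big(\frac{1+N}{(1+s)^2}+\frac{N^2}{n(1+s)^{1/2}}\Big).
\end{equation}
Here $C$ depends only on $r$ and $\delta$. Set $M:=e^{4C}$, and let $n>M^2$.

By \eqref{e-inf} and \eqref{escape}, the inequality
\begin{equation}\label{bootstrap}
N(s)^2\leq\frac{n}{1+s}
\end{equation}
holds for all large $s$. Let $s_*\geq0$ be the smallest number such that it holds on $(s_*,\infty)$. On that interval \eqref{energy} implies
\[
\Big|\frac{\dd}{\dd s}\log(1+N)\Big|\leq\frac{2C}{(1+s)^{3/2}}.
\]
Integrate from infinity, where $N$ tends to zero, and use $e^{a\theta}-1\leq\theta e^a$ for $a\geq0$ and $0\leq\theta\leq1$. We obtain
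\begin{equation}\label{improved}
N(s)\leq\exp\Big(\frac{4C}{(1+s)^{1/2}}\Big)-1\leq\frac{M}{(1+s)^{1/2}},\qquad s>s_*.
\end{equation}
Hence $t(s_*)$ is not a pole of $\be$, and \eqref{improved} holds at $s_*$ as well. Since $M^2<n$, the inequality \eqref{bootstrap} is strict at $s_*$. By continuity this forces $s_*=0$, and so $|\be(t_0)|\leq M$.
\end{proof}

\subsection{The asymptotic formulas}
\begin{proof}[Proof of Theorem \ref{thm-main}]
The functions $\bz_1$, $\bz_2$, and $\bT$ are bounded on each $\Omega_\delta$. By \eqref{e-def} and Lemma \ref{lem-error},
\begin{equation}\label{final}
\bz=\bz_0+\frac{\bz_1}{n}+\OO\Big(\frac1{n^2}\Big)=\bz_0+\OO\Big(\frac1n\Big)
\end{equation}
uniformly on each $\Omega_\delta$. In view of \eqref{U-def} and $t=r^{1/2}x$, the two components of \eqref{final} are \eqref{main-I} and \eqref{main-II}. Inserting them in the definition \eqref{w-def} of $w^{(III)}_{m,n}$ gives \eqref{main-III}.
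\end{proof}

\begin{remark}
The proof also identifies the $\OO(1/n)$ terms. Since $\bz_1=\bA\bz_0'/(4\mu^2)$, equations \eqref{z0-prime} and \eqref{final} give
\[
\frac{w^{(I)}_{m,n}(m^{1/2}x)}{n^{1/2}}=U_1\Big(1+\frac1{2n\mu^2}\Big)+\OO\Big(\frac1{n^2}\Big),\qquad
\frac{w^{(II)}_{m,n}(m^{1/2}x)}{n^{1/2}}=U_2\Big(1-\frac1{2n\mu^2}\Big)+\OO\Big(\frac1{n^2}\Big),
\]
with $4\mu^2=(1+r)^2R_c^2$ and the same uniformity as in Theorem \ref{thm-main}.
\end{remark}

\end{document}
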